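\documentclass{llncs}
\usepackage{amssymb,amsmath}
\newenvironment{proofof}[1]{\par\addvspace\topsep\noindent
{\bf Proof #1:} \ignorespaces }{\qed}

\begin{document}

\title{Fewer Bends for Partially Embedded Graphs, and\\
a Tight Crossing Bound for Simultaneous Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Suppose that a straight-line drawing of an $n$-vertex subgraph $H$ extends to a
planar drawing of a graph $G$. Chan et al.\ showed that $72n$ bends per edge
suffice for such an extension. We reduce this to $6n+3n'+23\le 9n+20$, where
$n'$ counts the vertices of $H$ outside its largest component. We also show
that the coefficient $6$ is optimal: $(6-\varepsilon)n$ bends can be necessary
even when $n'$ is bounded. The method behind this lower bound settles a question
on simultaneous planarity. There are two simultaneously planar graphs such
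that, in each of their simultaneous planar drawings, some two edges cross at
least $16$ times. This matches the upper bound of Frati, Hoffmann, and Kusters;
the previous lower bound was $2$.
\end{abstract}

\section{Introduction}

A graph often has to be drawn around a part whose drawing may no longer be
changed. Pach and Wenger~\cite{PW} treated the case in which this part consists
of the vertices alone. They proved that a linear number of bends per edge is
always sufficient and sometimes necessary. Chan, Frati, Gutwenger, Lubiw,
Mutzel, and Schaefer~\cite{CFGLMS} allowed the fixed part to be any subgraph
$H$ drawn with straight edges. They obtained $72|V(H)|$ bends per edge,
sketched a refinement to $63|V(H)|$, and asked how far the constant can be
lowered.

In a related problem, nothing is drawn in advance, but two planar graphs must
be drawn so as to agree on what they share. An edge that belongs only to the
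first graph may then cross an edge that belongs only to the second, possibly
several times. Chan et al.\ showed that $24$ crossings per pair of edges are
enough, and asked whether more than two can ever be forced. Frati, Hoffmann,
and Kusters~\cite{FHK} lowered the upper bound to $16$.

We narrow the first constant to the range from $6$ to $9$, and determine it
when almost all of $H$ lies in one component. We determine the second constant
exactly.

\subsection{Realizability Results}

The two problems are as follows.
\begin{description}
\item[Partially embedded graphs (PEG).] The input is a graph $G$, a subgraph
$H$, and a straight-line planar drawing $\cal H$ of $H$. The task is to
complete $\cal H$ to a planar drawing of $G$.
\item[Simultaneous planarity (SEFE).] The input is a pair of graphs $G_1,G_2$.
The task is to draw each of them without crossings, using the same points and
curves for common vertices and edges. The pair is \emph{simultaneously planar}
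if this is possible.
\end{description}
Throughout, $n=|V(H)|\ge1$, and $n'$ is the number of vertices of $H$ outside a
largest connected component.

\begin{theorem}[Realizing a Partially Embedded Graph]\label{thm:upper}
Let $\cal E$ be a planar embedding of $G$ that extends the embedding of
$\cal H$. Then $\cal H$ extends to a planar drawing of $G$ that realizes
$\cal E$ and has at most
\[ 6n+3n'+23\ \le\ 9n+20 \]
bends per edge. The drawing can be found in $O(|V(G)|^2)$ time.
\end{theorem}

\begin{theorem}[Forcing Bends]\label{thm:lower}
For every $\varepsilon>0$ there is a constant $c$ such that, for all
sufficiently large $n$, some instance $(G,H,{\cal H})$ with $n'\le c$ has the
following property. The drawing $\cal H$ extends to a planar drawing of $G$,
but every such extension has an edge with at least $(6-\varepsilon)n$ bends.
Here $H$ is a spanning forest of $G$, and no embedding is prescribed.
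\end{theorem}

Thus, if $g(n)\to\infty$ and $g(n)=o(n)$, the worst case among instances with
$n'\le g(n)$ is $(6+o(1))n$ bends. For unrestricted $n'$ we do not close the gap
between $6$ and $9$.

\begin{theorem}[Forcing Crossings]\label{thm:sefe}
There are simultaneously planar graphs $G_1$ and $G_2$ such that, in every
simultaneous planar drawing, some edge of $G_1$ crosses some edge of $G_2$ at
least $16$ times.
\end{theorem}

By~\cite{FHK}, the number $16$ is best possible. Two edges with at most two
bends each cross at most nine times, so Theorem~\ref{thm:sefe} also shows that
simultaneous planar drawings can require three bends on an edge.

\subsection{Related Work}

Whether $\cal H$ has a planar extension at all can be decided in linear
time~\cite{ABFJKPR}. Deciding whether it has one without bends is NP-hard, even
for biconnected $H$~\cite{ACDDDFGP}. We know of no general bound on the number
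of bends better than those of~\cite{CFGLMS}. When $H$ consists of all vertices
of $G$ and no edges, Badent et al.~\cite{BDL} achieve $3n+2$ bends; see also
Gordon~\cite{Gordon}. In that special case their bound is smaller than ours.

For SEFE, Grilli et al.~\cite{GHKR} obtained nine bends per edge, and Frati et
al.~\cite{FHK} obtained six bends together with $16$ crossings per pair. The
best earlier lower bound on crossings per pair that we are aware of is $2$;
see~\cite{CJS,CFGLMS}.

Our upper bound builds on several known ideas. Running all edges close to one
guiding structure, and offsetting the boundary of a face, come
from~\cite{PW,CFGLMS}. Sweeping a book embedding across the fixed vertices with
monotone curves is the method of~\cite{KW,EK,BDL,Gordon}. Matou\v{s}ek et
al.~\cite{MSTW} redraw curves by homeomorphisms that fix the boundary of a
surface, as we do. The savings have two sources. Our guiding curve is derived
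from a convex partition instead of a triangulation. In addition, the book
embedding is adapted to this curve, so that every edge starts out towards the
nearer end of it.

\subsection{Graph Drawing Terminology}

An \emph{embedding} records the rotation at each vertex, the outer face, and
the nesting of components. The boundary of a face consists of \emph{facial
walks}, which lie in different components; an isolated vertex counts as a
facial walk. A \emph{corner} is an occurrence of a vertex on such a walk,
together with its angle in the face. It is \emph{reflex} if this angle exceeds
$\pi$. Each vertex has at most one reflex corner.

We write $n_W$ for the number of distinct vertices of a facial walk $W$. If
$n_W\ge2$, then $W$ has at most $2n_W-2$ corners. Indeed, every block of $W$ is
either an edge, traversed twice, or a cycle, traversed once.

A \emph{chord} of a closed disc is a simple arc in it that meets the boundary
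exactly at its ends. As usual, curves that are allowed to cross are assumed to
do so properly and finitely often.

We use four known facts.
\begin{itemize}
\item A planar triangulation has a unique embedding on the sphere, up to
reflection (Whitney).
\item Two graphs are simultaneously planar if they have embeddings that induce
the same embedding of the common subgraph~\cite{JS}.
\item Every drawing of $K_{3,3}$ in the plane has two independent edges that
cross an odd number of times (Hanani--Tutte~\cite{Tutte}).
\item For every $r$ there is an $N$ with the following property. If the pairs
$(A,B)$ of $3$-subsets of $\{1,\dots,N\}$ are colored with $r$ colors, then
there are $7$-sets $A'$ and $B'$ such that all pairs with $A\subset A'$ and
$B\subset B'$ have the same color (product Ramsey theorem~\cite{GRS}).
\end{itemize}

\section{Partially Embedded Graphs}

This section proves Theorem~\ref{thm:upper}. We add to $G$ and $H$ a triangle
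that encloses $\cal H$ and, in $\cal E$, encloses all of $G$. The symbols $n$
and $n'$ keep their original values. Everything that remains to be drawn now
lies in bounded faces of $\cal H$, and these can be treated separately. Fix one
such face $F$. Sums over $W$ range over its facial walks, so
$\sum_W n_W\le n+3$.

In Section~\ref{sec:tour} we find a closed polygonal curve with about $2n$
bends that visits every facial walk of $F$. In Section~\ref{sec:route} we widen
it to a channel. Passing around the facial walks raises the cost of one trip
through the channel to about $2n+n'$ bends. We then redraw the edges so that
each makes at most two full trips and two half trips. Both steps use the lemma
of Section~\ref{sec:merge}.

\subsection{Merging Closed Curves}\label{sec:merge}

The following is a form of the familiar splicing argument for Euler tours.

\begin{lemma}\label{lem:merge}
Consider finitely many discs, called \emph{cells}, each with a positive even
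number of \emph{terminals} on its boundary. Suppose that the set of all
terminals is divided into pairs of \emph{partners}, and that the cells form a
connected graph when cells containing partners are joined. Then the terminals
of each cell can be matched by disjoint chords so that the chords and the
partner pairs together form a single cycle.
\end{lemma}

\begin{proof}
Choose non-crossing matchings that give the fewest cycles. If there are several
cycles, then by connectivity some cell has terminals on different cycles. It
therefore has two such terminals $a,b$ that are consecutive on its boundary.
Replace their chords $aa'$ and $bb'$ by $ab$ and $a'b'$. The matching remains
non-crossing and two cycles merge, a contradiction.\qed
\end{proof}

\subsection{Touring a Face}\label{sec:tour}

A \emph{tour} of $F$ is a set of polygonal paths through the interior of $F$,
disjoint except at their ends, that join the facial walks in one cyclic
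sequence. So two path ends arrive at each walk $W$. If $n_W\ge2$, we require
that they arrive in two different corners, and that these divide the other
corners of $W$ into two runs of at most $n_W-2$ corners each. Such a pair of
corners exists because $W$ has at most $2n_W-2$ corners. All interior vertices
of the paths count as bends.

\begin{lemma}\label{lem:tour}
The face $F$ has a tour with at most $2\sum_W n_W-4$ bends.
\end{lemma}

\begin{proof}
\emph{Bridges.} Choose coordinates in which the vertices have distinct
$x$-coordinates. Process the inner walks with $n_W\ge2$ from right to left, in
the order of their rightmost vertices. The rightmost vertex $v$ of such a walk
has a reflex corner in $F$. Prolong one of the two edges of this corner beyond
$v$ until it meets an edge of $H$ or an earlier prolongation. Call the new
segment a \emph{bridge}. It runs to the right, so it ends on something that is
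already connected to the outer walk. Afterwards $v$ has no reflex corner.

Call an isolated vertex \emph{loose} if it lies on no bridge. If we ignore the
loose vertices, the bridges turn $F$ into a simply connected region $F^+$. Its
reflex corners occur only at vertices of walks with $n_W\ge2$. An inner walk
contributes at most $n_W-1$ of them. The outer walk contributes at most
$n_W-3$, since there is none at a vertex of its convex hull.

\emph{A simple polygon.} Consider the maximal straight pieces of the boundary
walk of $F^+$. Replace each by a line passing on its inner side, at distance
$\eta^2$ from any end where the corner has angle $2\pi$, and at distance $\eta$
from any other end. At a corner of angle $2\pi$, at least one of the two pieces
has an end of the second kind, since the boundary is not a single segment.
Hence the two lines meet just beyond that corner. For small $\eta$ we obtain a
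simple polygon $P\subset F^+$ that contains the loose vertices in its interior
and has one reflex vertex for each reflex corner of $F^+$.

For every walk with $n_W\ge2$, select two corners of $F$ as in the definition
of a tour, and within each select a corner of $F^+$. For every isolated vertex
on a bridge, select two of its corners in $F^+$. In each selected corner draw a
short segment, a \emph{connector}, from the vertex to an interior point of an
edge of $P$. This point is a \emph{port}. Push the ports slightly along their
connectors so that they become strictly convex vertices of $P$. This creates no
reflex vertex.

\emph{Convex cells.} From each reflex vertex of $P$ in turn, draw a \emph{cut}
that divides its angle into two angles smaller than $\pi$. The cut ends on the
boundary of $P$ or on an earlier cut. Then, for each loose vertex in turn, draw
a cut through it across the cell that contains it. We choose generic
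directions, so that no cut runs into a vertex of the current subdivision or
into a loose vertex other than its own. The resulting cells are convex.

On each cut choose a short segment, its \emph{door}, that contains no endpoint
of a cut. If the cut has a loose vertex, the door must contain it. Every cut
split one cell in two, so by induction the doors join the cells in a tree.

Put one or two \emph{marks} on each door so that every cell has an even number
of marks and ports on its boundary. To do so, work from the leaves of the tree
towards a root. The root then has the right parity because the number of ports
is even. On a door with a loose vertex, let that vertex be one of the marks.

Apply Lemma~\ref{lem:merge}, taking as partners the two sides of each mark and
the two ports of each walk. Draw the chords as straight segments. No side of a
cell contains more than two terminals, so the chords of a cell remain disjoint.
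Chords of adjacent cells could overlap only by joining the same two marks, and
they would then form a separate cycle. Hence the chords and connectors form a
tour.

Its bends are the ports and the marks other than loose vertices. An inner walk
with $n_W\ge2$ accounts for at most $2+2(n_W-1)=2n_W$ of them. The outer walk
accounts for at most $2+2(n_W-3)=2n_W-4$, and an isolated vertex for at most
two.\qed
\end{proof}

\subsection{Routing along the Tour}\label{sec:route}

Fix a tour as in Lemma~\ref{lem:tour}, and a facial walk $W_0$ that maximizes
$n_{W_0}$. The outer walk shows that $n_{W_0}\ge3$. By the choice of $W_0$ we
have $\sum_{W\ne W_0}n_W\le n'+3$. Put
\[ M=2n+n'+5. \]

\paragraph{Gates and rooms.}
Let $K$ be the straight-line graph formed by the boundary of $F$ and the tour,
and let $\delta>0$ be small. In each corner of $K$ inside $F$, erect a
\emph{gate} along the angle bisector. It runs from the vertex to the point at
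distance $\delta$ from the lines of the two edges of the corner. If the angle
is $2\pi$, the gate has length $\delta$. At a bend of the tour, and at an
isolated vertex of $H$, the two gates are collinear.

Each edge of the tour has four gates next to it, and each occurrence of an edge
on a facial walk has two. Their convex hull is the \emph{room} of that edge.
The room of a tour edge has two sides parallel to the edge, and at either end
its two gates enclose an angle of at most $\pi$. The room of an edge of a
facial walk is a trapezoid, or a triangle if one of its two corners has angle
$2\pi$. They cannot both have angle $2\pi$, because the tour arrives at both
ends of an isolated edge.

In every case the gates lie on the boundary of the room, and gates at opposite
ends of the edge do not lie on a common side. For small $\delta$ the rooms have
disjoint interiors.

Replace each isolated vertex by a \emph{slit}, a short segment around it along
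its two gates. Let $S$ be the compact surface obtained from $F$ by cutting
along the facial walks and the slits. It is a sphere with one \emph{hole} for
each facial walk.

\paragraph{Heights.}
The rooms form a closed channel in $S$ that follows the tour and divides into
two branches around each hole. Two edges of the tour end at $W_0$. Call the
room of one of them the \emph{base room}. Remove a thin slice across the middle
of the other room, and call the part farther from $W_0$ the \emph{top room}.

The channel is now a disc with holes. We identify it, preserving orientation,
with a rectangle with rhombic holes in which every gate is horizontal and has
integer height. The hole $W_0$ and its gates lie at heights at most $0$. The
base room lies between heights $0$ and $1$. The other gates lie at heights
$1,\dots,T$, and the top room lies above height $T$.

A bend of the tour uses one integer height. A hole $W$ uses at most $n_W$,
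because its two branches are laid side by side, and each meets at most
$(n_W-2)+2$ gates. A slit uses one; it becomes a small rhombus with a gate on
either side. Therefore
\begin{equation}\label{eq:T}
T\le 2\sum_W n_W-4+\sum_{W\ne W_0}n_W\le M,
\qquad n_{W_0}\le\max\{n,3\}\le\frac{M+1}2 .
\end{equation}
The holes occupy disjoint ranges of heights. We may therefore prescribe their
widths and horizontal positions later, without changing any height.

\begin{lemma}\label{lem:route}
Let $\cal A$ be a finite family of disjoint simple arcs in $S$, each meeting
the boundary exactly at its ends, and none ending on a gate. There is a
homeomorphism of $S$ that fixes the boundary pointwise and maps every arc of
$\cal A$ to a polygonal arc with at most $3M+6$ bends.
\end{lemma}

\begin{proof}
\emph{Coloring the boundary.} Choose a generic height $\theta$ between
$\lfloor T/2\rfloor$ and $\lfloor T/2\rfloor+1$. On each hole other than $W_0$
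choose two \emph{split points} of equal height. Call the boundary below them
\emph{low} and the boundary above them \emph{high}. We use height $\theta$ if
the hole meets that height, and otherwise a height very close to the tip of the
hole nearest to $\theta$. Thus an endpoint of an arc on such a hole is low
exactly if it lies below $\theta$.

On $W_0$ put the split points just above the lowest point, below all endpoints.
Here we call the boundary \emph{above} them low and the rest high.

\emph{A separating curve.} Temporarily add arcs to $\cal A$ until it cuts $S$
into discs. Put one mark on each arc whose ends have different colors, and two
marks on each other arc. Extend the coloring along the arcs, changing color at
every mark. On the boundary of each disc, the color now changes exactly at the
marks and split points, so their number is even.

Apply Lemma~\ref{lem:merge}, taking as partners the two sides of each mark and
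the two split points of each hole. We obtain a simple closed curve $\gamma$
that passes once through every hole and crosses the arcs exactly at the marks.
In each disc, the regions between the chords can be colored in agreement with
the boundary. So $\gamma$ divides $S$ into two discs, the \emph{low page} and
the \emph{high page}, which contain the low and the high boundary respectively.

Discard the added arcs. Each arc of $\cal A$ crosses $\gamma$ at most twice,
and hence consists of at most three chords of pages. Orient $\gamma$ so that
the high page is on its left. Starting from $W_0$, list the other holes and the
crossings with $\cal A$ in the order in which $\gamma$ meets them.

\emph{A copy inside the channel.} Give the items of this list disjoint vertical
slabs of the rectangle, from left to right, and move each hole into its slab.
Draw a closed curve $\gamma^*$ as follows. It leaves $W_0$ at the left split
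point and climbs the left margin. It then runs from left to right, staying
between heights $1$ and $T$, and passes through each of the other holes at its
split points. Finally it descends the right margin and returns to $W_0$. Like
$\gamma$, it has the high boundary on its left, so it defines a low and a high
page.

In the slab of each crossing, draw a vertical segment from the base room to the
top room. It crosses $\gamma^*$ once. From each endpoint of an arc draw a
\emph{lead}, a curve that is strictly monotone in height:
\begin{itemize}
\item from a low endpoint not on $W_0$, down its slab to the base room;
\item from a high endpoint, up its slab to the top room;
\item from an endpoint on $W_0$, up along that hole to the base room.
\end{itemize}
The leads can be drawn disjoint from one another and from $\gamma^*$, by
nesting them along the left and right sides of each hole.

In either page of $\gamma^*$, the leads and the halves of the vertical segments
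are disjoint curves from the boundary of the page to a single room. They reach
that room in the cyclic order in which they leave the boundary. This is also
the order of the corresponding points around the same page of $\gamma$. We can
therefore join them in pairs inside the room, without crossings, in the pattern
of the chords of $\cal A$. Let ${\cal A}^*$ be the resulting family of arcs.

Take the identity on the boundary of $S$, and map the pieces of $\gamma$ to
those of $\gamma^*$, matching up the crossings. In a disc, two systems of
disjoint chords with the same ends differ by a homeomorphism that fixes the
boundary. So the map extends over both pages to a homeomorphism of $S$ that
takes $\cal A$ to ${\cal A}^*$.

\emph{Straightening.} An arc of ${\cal A}^*$ consists of two leads, at most two
vertical segments, and at most three joining pieces. A vertical segment crosses
at most $T$ gates. A lead crosses at most $\max\{\lceil T/2\rceil,n_{W_0}\}$
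gates. By~\eqref{eq:T}, the arc crosses at most $3M+1$ gates in total.

Return to the actual rooms, which are convex, and cut the arcs at the gates.
Replace each piece by a straight segment, unless its ends lie on a common side
of its room. In that case use a path with one bend close to this side, nesting
such paths as necessary. The pieces remain disjoint, so this change is again
induced by a homeomorphism. An extra bend is needed only in the first piece of
an arc, its last piece, and its joining pieces. The arc therefore has at most
$(3M+1)+5$ bends.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Add dummy edges to $G$, respecting $\cal E$, until every vertex is connected to
$H$. Choose a forest $\Phi$ in $G$ that covers all vertices outside $H$ and has
exactly one vertex of $H$ in each tree. Take a drawing with arbitrary curves
that realizes $\cal E$ and extends $\cal H$, and contract each tree of $\Phi$
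to its vertex in $H$. The remaining edges in $F$ become arcs between corners.

Slide the ends of the arcs in each corner to distinct interior points of the
edge that follows the corner on its facial walk, keeping the arcs disjoint. At
an isolated vertex use one side of the slit. Now apply Lemma~\ref{lem:route}.

It remains to undo the contraction. Consider a corner at a vertex $v$, and let
$e$ be the edge or slit on which its arcs land. Stop these arcs at a tiny
common distance from $e$. Their new ends lie on a segment $\sigma$ parallel to
$e$. If the distance is small enough, the triangle spanned by $v$ and $\sigma$
contains nothing else, and the triangles of different corners have disjoint
interiors.

The part of $\Phi$ contracted into this corner, with the ends of the arcs as
extra leaves, is an ordered tree rooted at $v$. Its extra leaves appear on
$\sigma$ in the correct order. We draw it in the triangle with straight edges.
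For this, assign to the children of $v$ disjoint intervals of $\sigma$, in
order, each containing the extra leaves of that child's subtree. Place each
child that is not an extra leaf inside the triangle spanned by $v$ and its
interval, and recurse.

The edges of $\Phi$ are now straight, and every other new edge has gained at
most two bends. All steps preserve the embedding. After the dummy edges and the
enclosing triangle are deleted, each edge has at most
$3M+8=6n+3n'+23$ bends.

We measure time on a real RAM. Let $N=|V(G)|$. Over all faces there are $O(N)$
bridges, cuts, and merging steps, and each takes $O(N)$ time by direct search.
There are $O(N)$ gates and $O(N)$ arcs. The order of the crossings on a gate is
read off the rectangle in $O(N)$ time. The small parameters are obtained from
minima of $O(N^2)$ distances and angles. The total time is $O(N^2)$.\qed

\section{Partial Drawings that Force Many Bends}

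The proof above sends an edge through the channel three times. In this section
we show that the factor three cannot be avoided.

\subsection{Flowers}\label{sec:flowers}

A \emph{flower} consists of a star with six leaves, together with three
\emph{rim edges} that pair up the leaves. It is drawn so that its three
triangles bound closed discs, its \emph{petals}, which meet only in the
\emph{center} of the star. We use nested families of flowers. For petals we
write $q<Q$ if the flower of $q$ lies in the interior of $Q$, and $q\le Q$ if
$q<Q$ or $q=Q$. A flower lies \emph{directly} in $Q$ if $Q$ is the smallest
petal whose interior contains it.

\begin{lemma}\label{lem:flower}
Let $c_1,c_2$ be disjoint chords of a disc. Suppose that a flower lies in the
interior of the disc, that its center $v$ lies between the chords, and that
each of its petals meets both chords. Then, for some petal $q$ and some
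$i\in\{1,2\}$, the curve $\partial q$ contains two arcs from $c_1$ to $c_2$ and
two arcs from $v$ to $c_i$. These four arcs are pairwise disjoint except at
$v$.
\end{lemma}

\begin{proof}
The ends of the chords lie outside the petals, so every petal boundary crosses
both chords. Follow each of the three boundaries from $v$, in both directions,
until it first meets $c_1\cup c_2$. This gives six arcs.

Those that end on $c_1$ are consecutive around $v$. Otherwise two of them,
together with a piece of $c_1$, would form a closed curve that avoids $c_2$ but
separates two of its points. Hence at most two pairs of consecutive arcs end on
different chords. The two arcs of a petal are consecutive, so for some petal
$q$ both end on the same chord $c_i$. The rest of $\partial q$ must visit the
other chord and return, which gives the other two arcs.\qed
\end{proof}

\paragraph{Compactness.}
We shall twice define an infinite sequence of flowers and show that some finite
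initial segment forces many crossings. Suppose instead that every initial
segment has a drawing that obeys a fixed bound on crossings. The drawing may
include a fixed number of auxiliary curves. For each $k$, such drawings of the
first $k$ flowers fall into finitely many classes under homeomorphisms of the
sphere. By K\H{o}nig's lemma we can choose one class for each $k$ so that each
restricts to the previous one. Applying homeomorphisms, we obtain a single
drawing of the whole sequence that obeys the bound. It is enough to show that
no such drawing exists.

\begin{lemma}\label{lem:six}
For every $m$ there is a finite nested family of flowers, each with a color in
$\{1,\dots,m\}$, that has the following property. Draw it on the sphere with
the given nesting. Let $R_1,\dots,R_m$ be disjoint closed discs such that the
centers of color $i$ lie in the interior of $R_i$, and each $\partial R_i$ has
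a point outside all petals. Then some petal boundary crosses
$\bigcup_i\partial R_i$ at least $6m-8$ times.
\end{lemma}

\begin{proof}
Start with one flower, and place infinitely many flowers of each color directly
in every petal, including the petals so created. By compactness we may assume
that this entire family is drawn with fewer than $6m-8$ crossings on each petal
boundary.

The curves $\partial R_i$ meet a petal $Q$ in disjoint chords. Let $\tau(Q)$ be
the tree whose nodes are the resulting regions of $Q$ and whose edges are the
chords. These trees have bounded size. A node has color $i$ if it lies in
$R_i$. Every color occurs, and no two adjacent nodes are both colored. For
$q\le Q$, inclusion induces a map $\tau(q)\to\tau(Q)$ that preserves colors and
takes edges to edges. Call its image the \emph{trace} of $q$.

Let $s(Q)$ be the least number of edges in a subtree of $\tau(Q)$ that contains
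all colors. The map just described shows that $s(q)\ge s(Q)$ for $q\le Q$. Fix
$Q$ with $s(Q)$ maximum. Then fix $Q_1\le Q$ whose trace $\tau^\circ$ in
$\tau(Q)$ is minimal. Every $q\le Q_1$ has $s(q)=s(Q)$ and has trace
$\tau^\circ$.

We claim that $\tau^\circ$ contains a path $\Pi$ through all colors. For
$q\le Q_1$, an optimal subtree of $\tau(q)$ has $s(Q)$ edges, and its image has
at least that many. It is therefore mapped isomorphically onto a subtree of
$\tau^\circ$. There are infinitely many pairwise disjoint petals in $Q_1$, so
three of them give the same image $\Pi$. Suppose that $\Pi$ has a node of
degree at least three. Inside that region, each of the three petals has a
connected piece touching the same three chords. This yields a planar $K_{3,3}$,
which is impossible. So $\Pi$ is a path, and it has at least $2m-2$ edges.

For each color $i$ choose a flower of that color in $Q_1$, and let $z_i$ be the
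node of $\tau^\circ$ containing its center. Let $k$ of these $m$ nodes lie off
$\Pi$. Then $\tau^\circ$ has at least $2m-2+k$ edges, and the boundary of every
petal in $Q_1$ crosses each of these chords at least twice. If $m-k\le2$, this
already gives $6m-8$ crossings.

Otherwise let $z_i$ be a median of the $m-k$ chosen nodes on $\Pi$. On each
side of it, $\Pi$ has at least $2\lfloor(m-k-1)/2\rfloor\ge m-k-2$ edges. Apply
Lemma~\ref{lem:flower} in $Q$ to the flower of $z_i$ and the first and last
chords of $\Pi$. Some petal boundary crosses every chord of $\Pi$ on one side
of $z_i$ at least four times. It thus has at least
\[ 2(2m-2+k)+2(m-k-2)=6m-8 \]
crossings, a contradiction.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Fix $m>8/\varepsilon$ and take the family of Lemma~\ref{lem:six}. Let $c$ be
its number of vertices, and put $L=\lfloor(n-c)/m\rfloor-1$.

A \emph{spiral} is the path $p_1\cdots p_L$ in the complex plane with
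$p_j=(1+j/L^2)\,\mathrm{i}^{\,j}$. Its \emph{chamber} is the polygon
$p_1p_2p_3p_4p_5$. Its \emph{corridor} is formed by the thin quadrilaterals
$U_j=p_jp_{j+1}p_{j+5}p_{j+4}$ for $1\le j\le L-5$. The corridor leads from the
side $p_1p_5$ of the chamber to the outside, and its walls lie on the spiral.

Each $U_j$ lies in a quadrant. Call its intersection with the diagonal of that
quadrant its \emph{middle}. For large $L$, a segment from the middle of $U_j$
to the middle of $U_{j+1}$ has its midpoint in the interior of the chamber. A
polygonal path that runs through the whole corridor therefore has at least
$L-6$ bends inside it.

Place $m$ spirals side by side, each turned so that its outer end is on top.
Join these ends by vertical edges to a horizontal path above them, so as to
form a tree with $n-c$ vertices. Let $R_1,\dots,R_m$ be the chambers. For each
flower of color $i$, draw its star, small and straight, inside $R_i$. The tree
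and the stars form $H$ and $\cal H$, and $n'\le c$.

To obtain $G$, embed the flowers with the prescribed nesting, keep the tree
outside all petals, and triangulate without adding vertices. Since $H$ is a
forest, we can do this with the rotations of $\cal H$, and then $\cal H$
extends to a planar drawing of $G$. By Whitney's theorem, the flowers have the
prescribed nesting in every such extension. Here a petal is the side of its
triangle, on the sphere, that does not contain the tree.

Consider any polygonal extension, with its bends in general position. A rim
edge may enter a corridor from the chamber and return without reaching the
other end. Corridors contain no vertices, so we can push all these excursions
back into the chambers by an isotopy, innermost first. Every remaining crossing
of a rim edge with $\partial R_i$ belongs to its own passage through the whole
corridor in the original drawing.

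The stars do not cross the curves $\partial R_i$. By Lemma~\ref{lem:six}, some
rim edge therefore makes at least $6m-8$ passages. It has at least
$(6m-8)(L-6)$ bends, which is at least $(6-\varepsilon)n$ for large $n$.\qed

\section{Simultaneous Planarity}

We now take two nested families of flowers, one red and one blue, and put the
centers of each family inside the petals of the other. We shall find a red
petal and a blue petal that run across each other, and whose boundaries are
both doubled as in Lemma~\ref{lem:flower}. Four red strands then cross four
blue strands. Most of the work lies in finding a grid on which this can be
arranged.

\begin{proofof}{of Theorem~\ref{thm:sefe}}
\emph{The graphs.} The stars of all flowers are common to $G_1$ and $G_2$, as
is one further vertex $o$, which lies outside all petals. Red rim edges belong
only to $G_1$, and blue rim edges only to $G_2$. Start with one red and one
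blue flower, each with its star outside the petals of the other. For every red
petal $P$ and every blue petal $Q$, including those created along the way, add
\begin{itemize}
\item a red flower directly in $P$ whose star, in $G_2$, lies directly in $Q$,
and
\item a blue flower directly in $Q$ whose star, in $G_1$, lies directly in $P$.
\end{itemize}
Enumerate the flowers so that each comes after the two petals that define it.

For a finite initial segment, embed $G_1$ and $G_2$ as described, with the same
rotations on the stars. Complete each graph to a triangulation, using only
edges incident to new vertices of its own. The common subgraph is a forest, so
the two graphs are simultaneously planar by~\cite{JS}. By Whitney's theorem,
every simultaneous planar drawing has the prescribed nesting. In such a drawing
a red and a blue petal boundary can meet only where their rim edges cross.

Suppose that the theorem fails for every initial segment. By the compactness
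argument of Section~\ref{sec:flowers}, the infinite family has a drawing in
which any two petal boundaries cross at most $15$ times. We place $o$ at
infinity. Every red petal meets every blue petal, and neither contains the
other, since each contains centers lying outside the other.

\medskip\noindent
\emph{Live junctions.} A \emph{pair} $(P,Q)$ consists of a red and a blue
petal. Its \emph{subpairs} are the pairs $(p,q)$ with $p\le P$ and $q\le Q$.
Its \emph{junctions} are the components of $P\cap Q$. There are at most $15$ of
them. Each is a disc whose sides are alternately chords of $P$ and chords of
$Q$.

A set $Y$ is \emph{live} for $(P,Q)$ if $p\cap q\cap Y\ne\emptyset$ for every
subpair $(p,q)$. It is \emph{dead} if $P\cap Q\cap Y=\emptyset$. Both
properties pass to subpairs, and a set that is not live is dead for some
subpair. Hence, given finitely many sets, we can pass to a subpair that
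\emph{settles} them, meaning that each is live or dead for it.

Choose a pair $(P_0,Q_0)$ and pairwise disjoint sets $Y_1,\dots,Y_\mu$, with
$\mu$ as large as possible, subject to two conditions. Each $Y_t$ is live for
$(P_0,Q_0)$, and each $Y_t$ is a junction of some pair $(P^t,Q^t)$ that has
$(P_0,Q_0)$ as a subpair. Every $Y_t$ contains a junction of $(P_0,Q_0)$, so
$\mu\le15$. Settling the junctions of any pair leaves at least one of them
live, so $\mu\ge1$.

For a large $N$, choose pairwise disjoint \emph{rows} $P_1,\dots,P_N<P_0$ and
pairwise disjoint \emph{columns} $Q_1,\dots,Q_N<Q_0$. By treating the pairs
$(i,j)$ one after another, we find $P_i'<P_i$ and $Q_j'<Q_j$ such that
$(P_i',Q_j')$ settles all junctions of $(P_i,Q_j)$.

Since $P_i'\cap Q_j'$ meets every $Y_t$, each $Y_t$ contains a live junction
$X^t_{ij}$ of $(P_i,Q_j)$. By the maximality of $\mu$ there are no other live
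junctions. Thus
\begin{equation}\label{eq:live}
P_i'\cap Q_j'\ \subset\ X^1_{ij}\cup\dots\cup X^\mu_{ij},
\qquad X^t_{ij}\subset Y_t .
\end{equation}

\medskip\noindent
\emph{Finding a grid.} Let $j_1,j_2\ne j$ and $i_1,i_2\ne i$. Take a path
$\alpha$ in the interior of $P_i$ from $X^t_{ij_1}$ to $X^t_{ij_2}$, and a path
$\beta$ in the interior of $Q_j$ from $X^t_{i_1j}$ to $X^t_{i_2j}$. Let
$\chi^t_{ij}(j_1,j_2;i_1,i_2)$ be the number of their crossings inside
$X^t_{ij}$, modulo $2$.

This value does not depend on the paths. Indeed, $\beta\cap X^t_{ij}$ consists
of curves with both ends on $\partial P_i$, and a closed curve in the interior
of $P_i$ crosses each of them an even number of times. Also, the ends of
$\alpha$ can be moved within their junctions without meeting $X^t_{ij}$. The
same argument applies with $\alpha$ and $\beta$ exchanged. The value is
additive under concatenation of paths.

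Color each choice of three rows and three columns by the list of these values
within it, for all $t$. By the product Ramsey theorem we may keep seven rows
and seven columns on which the color is constant. Renumber them $1,\dots,7$.
For distinct indices, $\chi^t_{ij}(j_1,j_2;i_1,i_2)$ now depends only on $t$,
the rank of $j$ among $j,j_1,j_2$, and the rank of $i$ among $i,i_1,i_2$.

The value is $0$ if $j$ is the smallest of its three indices. To see this, take
$j<j_1<j_2<j_3$. The values for $(j_1,j_2)$, $(j_2,j_3)$, and $(j_1,j_3)$ are
equal, and the first two add up to the third. The same argument applies if $j$
is the largest index, and it applies to $i$. So the value is $0$ unless both
$j$ and $i$ are in the middle. In that case it is a constant $\chi^t$.

We claim that $\chi^t=1$. Glue copies of $P^t$ and $Q^t$ along $Y_t$ only. The
result is $P^t$ with discs attached along disjoint boundary arcs, so it is a
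disc $D$. Choose points $x_{ij}$ in the interior of
$P_i'\cap Q_j'\cap X^t_{ij}$. Draw $K_{3,3}$ in $D$ with vertices $x_{i4}$ and
$x_{4j}$, for $i,j\in\{1,2,3\}$. The edge from $x_{i4}$ to $x_{4j}$ runs in
$P_i'$ to $x_{ij}$, and from there in $Q_j'$.

Two independent edges can cross only where the red half of one, in some $P_i'$,
meets the blue half of the other, in some $Q_j'$. In $D$ this happens only
inside $Y_t$, and hence inside $X^t_{ij}$ by~\eqref{eq:live}. The parity of
these crossings is a value of $\chi^t_{ij}$. If $\chi^t$ were $0$, any two
independent edges would cross an even number of times, contrary to the
Hanani--Tutte theorem. We have proved:
\begin{itemize}
\item[$(*)$] For every $t$, whenever $j_1<j<j_2$ and $i_1<i<i_2$, each path in
the interior of $P_i$ from $X^t_{ij_1}$ to $X^t_{ij_2}$ crosses, inside
$X^t_{ij}$, each path in the interior of $Q_j$ from $X^t_{i_1j}$ to
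$X^t_{i_2j}$.
\end{itemize}
In particular, for $1<i,j<7$, the junction $X^t_{ij}$ separates $X^t_{i1}$ from
$X^t_{i7}$ in $P_i$. It also separates $X^t_{1j}$ from $X^t_{7j}$ in $Q_j$.

\medskip\noindent
\emph{Doubling.} Every petal $p\le P_i'$ meets all junctions $X^t_{ij}$ of its
row, because they are live. So, for every $t$, its boundary contains two
disjoint arcs from $X^t_{i1}$ to $X^t_{i7}$. The same holds for blue petals in
their columns.

Let $1<i,j<7$, and take a red flower in $P_i'$ whose center lies in $Q_j'$.
By~\eqref{eq:live}, the center lies in $X^t_{ij}$ for some $t$. Let $c_1$ and
$c_2$ be the sides of $X^t_{i1}$ and $X^t_{i7}$ that separate these junctions
from $X^t_{ij}$ in $P_i$. The center lies between $c_1$ and $c_2$, and all
three petals meet both chords.

By Lemma~\ref{lem:flower}, the boundary of one petal contains four arcs,
disjoint except at the center, that all join $X^t_{ij}$ to $X^t_{i1}$ or all
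join $X^t_{ij}$ to $X^t_{i7}$. We say that this petal is \emph{doubled} towards
column $1$ or towards column $7$. In the same way, a blue flower in $Q_j'$
whose center lies in $P_i'$ has a petal that is doubled towards row $1$ or
towards row $7$.

Take blue flowers in $Q_2'$, $Q_4'$, and $Q_6'$ with centers in $P_4'$. Two of
them, in columns $j<j'$, have petals $q$ and $q'$ doubled in the same
direction. By symmetry we may assume that it is towards row $1$. Now take a red
flower in $P_2'$ with center in $Q_{j+1}'$, and let $p$ be its doubled petal.
Note that $j<j+1<j'$. Suppose that $p$ is doubled towards column $1$; otherwise
use $q'$ and $j'$ in place of $q$ and $j$.

By $(*)$, inside $X^t_{2j}$ each of $a_t$ arcs of $\partial p$ crosses each of
$b_t$ arcs of $\partial q$. Here $a_t,b_t\ge2$ for all $t$, while $a_u=4$ for
some $u$ and $b_w=4$ for some $w$. The two centers lie outside these junctions,
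so all the crossings are distinct. If $u=w$, there are at least $4\cdot4$ of
them. If $u\ne w$, there are at least $4\cdot2+2\cdot4$. In both cases
$\partial p$ and $\partial q$ cross at least $16$ times, a contradiction.
\end{proofof}

\section{Open Questions}

Three questions remain. First, the worst-case number of bends for extending a
drawing of an $n$-vertex subgraph lies between $(6-o(1))n$ and $9n+20$. What is
the correct constant when no component contains almost all vertices? The term
$3n'$ in Theorem~\ref{thm:upper} pays for passing around the smaller
components, and we do not know how much of it is needed.

Second, simultaneous planar drawings can require three bends on an edge, and
six bends are enough~\cite{FHK}. Can three bends per edge, and with them $16$
crossings per pair, always be achieved?

Third, our lower bounds use compactness and give no explicit bound on the sizes
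of the examples. How small can two graphs be that force $16$ crossings?

\end{document}
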